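\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\nm}{\nabla_m}
\newcommand{\ep}{\varepsilon}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}

\title[The FENE model with Dirichlet data]{A short proof of local well-posedness for the FENE dumbbell model with Dirichlet data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Shin proved that the FENE dumbbell model is locally well posed, for every extensibility parameter $b>0$, when the rate at which the polymer distribution vanishes at maximal elongation is prescribed. We give a short proof of their theorem, under the same hypotheses and in the same function spaces. Once the stretching term is treated as a perturbation, the remaining Fokker-Planck operator commutes with the flow of the fluid. Lions' theorem on parabolic equations then gives existence, spatial regularity and continuity in time in one step. The singular weights enter through two elementary inequalities, and the coupled problem becomes a contraction for the velocity alone.
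\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $N\geq2$ and a number $b>0$. The FENE dumbbell model represents a polymer molecule by the vector $m$ between two beads, which a spring confines to the ball $B=B(0,\sqrt b)\subset\R^N$; see \cite{BCAH}. Put $\rho=b-|m|^2$. In normalized units, the velocity $v(t,x)$ of the solvent and the distribution $f(t,x,m)$ of the molecules satisfy, for $x\in\R^N$ and $m\in B$,
\begin{subequations}\label{fene}
\begin{gather}
\p_tv+(v\cdot\nabla)v+\nabla p=\Delta v+\nabla\cdot\tau,\qquad \nabla\cdot v=0,\label{nse}\\
\p_tf+v\cdot\nabla f+\nm\cdot(\nabla v\,mf)=\frac12\nm\cdot\Big(\nm f+\frac{bm}{\rho}f\Big),\label{fpe}\\
\tau=b\int_B\frac{m\otimes m}{\rho}\,f\,dm .\label{tau}
\end{gather}
\end{subequations}
Because the drift is singular on $\p B$, the natural quantity to prescribe there is the rate at which $f$ vanishes. Liu and Shin \cite{LS} impose
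\begin{equation}\label{data}
v|_{t=0}=v_0,\qquad f|_{t=0}=f_0,\qquad f\nu^{-1}|_{\p B}=q|_{\p B},
\end{equation}
where $q(t,x,m)$ is given. The rate $\nu$, and the weight $\mu$ in which $f\nu^{-1}$ is measured, are
\begin{equation}\label{weights}
\nu=\begin{cases}\rho^{b/2},&0<b<2,\\ \rho\ln(e/\rho),&b=2,\\ \rho,&b>2,\end{cases}
\qquad\quad
\mu=\begin{cases}\rho^{b/2},&0<b<2,\\ \rho\ln^2(e/\rho),&b=2,\\ \rho^{2-b/2},&b>2.\end{cases}
\end{equation}
Their main theorem says that \eqref{fene}--\eqref{data} has a unique local solution for every $b>0$. Our objective is a simpler proof of it.

In \cite{LS} the Fokker-Planck equation is solved by Galerkin's method on each particle path separately. Regularity in $x$ is then recovered by difference quotients and induction, and estimated again in Eulerian variables. This is supported by weighted embeddings that depend on the range of $b$, a lemma on traces of products, and two stress estimates. A fixed point argument for the pair $(v,f)$ concludes. Three observations shorten the route.
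\begin{itemize}
\item[(1)] Without the stretching term, the operator in $m$ does not depend on $(t,x)$, so it commutes with $x$-derivatives and with the flow. The equation can therefore be solved directly in a space of $H^s$ functions of $x$. As $H^s$ is an algebra, the stretching term is a lower order perturbation there. We never differentiate the Fokker-Planck equation in $x$.
\item[(2)] The weights in \eqref{weights} all satisfy one identity, \eqref{identity} below. It yields the only Hardy inequality we need, the logarithmic case included, by one integration by parts.
\item[(3)] The trace theorem on concentric spheres bounds the stress with an arbitrarily small multiple of the gradient, for all $b$ and all boundary values. So the stress is small over short times, and one can iterate on the velocity alone.
\end{itemize}

Section 2 contains the statements and the textbook facts that we quote. Section 3 deals with the operator in $m$, Section 4 with the Fokker-Planck equation for a given velocity, and Section 5 with the coupling. This completes the proof, which uses no lemma from \cite{LS}. Section 6 adds the few lines needed for the second well-posedness theorem of \cite{LS}, and Section 7 concludes.

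We end with remarks on earlier work and on what is borrowed from it. Local existence for models of this kind goes back to Renardy \cite{Re} and, for the FENE potential with large $b$, to \cite{JLL,ZZ}. Masmoudi \cite{Ma} treated all $b>0$ under the zero flux condition. His result was carried to other spaces in \cite{KP,LY} and to compressible fluids in \cite{BM}. These extensions do not allow a prescribed $q$. The role of $b=2$ for boundary data was identified in \cite{LL}.

The weights \eqref{weights}, the unknown $f\nu^{-1}-q$ and the transformed equations \eqref{transformed} and \eqref{transformed0} are due to Liu and Shin, and the Hardy inequality of Section 3 is a case of their embedding lemma. Stress estimates with a small parameter come from \cite{Ma}, and \cite{LS} has one for functions with zero trace. Particle paths are used in \cite{Ma,LS,BCIP}, with the label as a parameter. An iteration on the velocity alone appears in \cite{BCIP} for a Galerkin approximation. Bounding a map in a strong norm and contracting in a weak one is a classical device, also used in \cite{LS}. What we contribute is the simplification obtained from (1)--(3).

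\section{Main results}

Throughout, $s>N/2+1$ is an integer, $q$ is given on a bounded time interval $[0,T_0]$, and $0<T\leq T_0$. We use the following notation.
\begin{itemize}
\item $L^2_\mu=L^2(B,\mu\,dm)$ and $H^1_\mu=\{\phi:\phi,\nm\phi\in L^2_\mu\}$. The closure of $C_c^\infty(B)$ in $H^1_\mu$ is $V$. We identify $L^2_\mu$ with its dual, so that $V\subset L^2_\mu\subset V^*$.
\item For a separable Hilbert space $E$, we write $H^r_xE=H^r(\R^N;E)$ and
\[
|z|_{r,E}^2=\sum_{|\alpha|\leq r}\int_{\R^N}\|\p_x^\alpha z\|_E^2\,dx .
\]
We omit $E$ when it is finite dimensional. The symbols $C_t$ and $L^2_t$ refer to $[0,T]$.
\item The solution spaces, normed by the sum of the two norms, are
\[
\U^r=C_tH^r_x\cap L^2_tH^{r+1}_x,\qquad \Y^r=C_tH^r_xL^2_\mu\cap L^2_tH^r_xH^1_\mu .
\]
The space $\mathbf X_\mu$ of \cite{LS} is $\U^s\times\Y^s$.
\item $C$ denotes constants depending only on $N,s,b,T_0$. Constants $C_R$ may also depend on a radius $R$ and on the norms of $f_0\nu^{-1}$ and $q$. Neither depends on $T$.
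\end{itemize}

Equations \eqref{fene} are understood in the sense of distributions. As in \cite{LS}, the boundary condition means that $f\nu^{-1}-q\in V$ for almost every $(t,x)$. Remark \ref{trace} shows that this is the same as equality of traces.

\begin{thm}[{\cite[Theorem 1]{LS}}]\label{main}
Let $b>0$. Take a divergence free $v_0\in H^s_x$, and take $f_0$ and $q$ with
\[
f_0\nu^{-1}\in H^s_xL^2_\mu,\qquad q\in C^1([0,T_0];H^{s+1}_xH^1_\mu).
\]
There is a time $T>0$, depending only on $N,s,b,T_0$ and the norms of these data, such that \eqref{fene}--\eqref{data} has exactly one solution on $[0,T]$ with $(v,f\nu^{-1})\in\U^s\times\Y^s$.
\end{thm}

For $b\geq6$, Liu and Shin also consider a second family of weights.

\begin{thm}[{\cite[Theorem 2]{LS}}]\label{second}
If $b\geq6$ and $-1<\theta<1$, then Theorem \ref{main} remains true with $\mu$ replaced by $\rho^\theta$.
\end{thm}

To prove Theorem \ref{main}, we take a velocity $u$ in
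\[
\M=\Big\{u\in C_tL^2_x:\ \nabla\cdot u=0,\ \ \sup_t|u|_s+\|u\|_{L^2_tH^{s+1}_x}\leq R\Big\},
\]
solve \eqref{fpe} with this velocity, and insert the resulting stress in a heat equation for a new velocity. By weak lower semicontinuity of norms, $\M$ is complete for the norm of $\U^0$, and the map just described will be a contraction for that norm.

\subsection*{Standard tools}
Besides the trace theorem for $W^{1,1}$, we quote two facts.

\smallskip
\noindent\emph{Calculus inequalities} (see \cite[Lemma 3.4]{MB}). For scalar $a$, $r\in\{0,s\}$ and $|\alpha|\leq s$,
\begin{gather}
|az|_{r,E}\leq C|a|_s|z|_{r,E},\qquad |az|_{0,E}\leq C|a|_0|z|_{s-1,E},\label{product}\\
|\p^\alpha(az)-a\,\p^\alpha z|_0\leq C|a|_s|z|_{s-1}.\label{commutator}
\end{gather}
The $E$-valued versions follow from the scalar ones, because for an orthonormal basis $(e_k)$ of $E$,
\begin{equation}\label{parseval}
|z|_{r,E}^2=\sum_k|(z,e_k)_E|_r^2 .
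\end{equation}
Note also that a bounded operator $E\to E'$, applied at each $x$, commutes with $\p_x^\alpha$ and maps $H^r_xE$ to $H^r_xE'$ with the same bound.

\smallskip
\noindent\emph{Lions' theorem} (see \cite[Chapter 3]{LM}). Let $\mathcal V\subset\mathcal H\subset\mathcal V^*$ be separable Hilbert spaces, with continuous dense inclusions and with $\mathcal H$ identified with its dual. Let $A:\mathcal V\to\mathcal V^*$ be a bounded operator such that
\begin{equation}\label{coercive}
\langle Az,z\rangle+\|z\|_{\mathcal H}^2\geq\tfrac12\|z\|_{\mathcal V}^2 .
\end{equation}
For $z_0\in\mathcal H$ and $F\in L^2_t\mathcal V^*$, the problem $z'+Az=F$, $z(0)=z_0$ has a unique solution in $C_t\mathcal H\cap L^2_t\mathcal V$. With $C_0$ depending only on $T_0$,
\begin{equation}\label{lions}
\|z\|_{C_t\mathcal H}+\|z\|_{L^2_t\mathcal V}\leq C_0\big(\|z_0\|_{\mathcal H}+\|F\|_{L^2_t\mathcal V^*}\big).
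\end{equation}

\section{The Fokker-Planck operator}

Let $M=\rho^{b/2}$ and $\omega=\nu/M$. In the three cases of \eqref{weights}, $\omega$ equals $1$, $\ln(e/\rho)$ and $\rho^{1-b/2}$. It is smooth and positive in $B$, and
\begin{equation}\label{identity}
\mu=\nu\omega=M\omega^2,\qquad M\nm\omega=c\,m,
\end{equation}
where $c=0$, $2$ and $b-2$ respectively.

Put $f=\nu g$, $\kappa=\nabla v$ and $D_v=\p_t+v\cdot\nabla$. By \eqref{identity},
\[
\nm f+\frac{bm}\rho f=M\nm(\omega g)=\nu\nm g+c\,mg .
\]
Since $\nu\nm\omega=c\,\omega m$, we also have
\begin{align*}
\omega\nm\cdot(\nu\nm g+c\,mg)&=\nm\cdot(\mu\nm g)+cN\omega g,\\
\omega\nm\cdot(\nu g\,\kappa m)&=\nm\cdot(\mu g\,\kappa m)-c\,\omega(\kappa m\cdot m)g .
\end{align*}
Multiplication by $\omega$ therefore turns \eqref{fpe} into
\begin{equation}\label{transformed}
\mu D_vg-\tfrac12\nm\cdot(\mu\nm g)=-\nm\cdot(\mu g\,\kappa m)+c\,\omega\big(\tfrac N2+\kappa m\cdot m\big)g .
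\end{equation}
Accordingly we define, for $\phi\in C_c^\infty(B)$,
\begin{align*}
\langle Ag,\phi\rangle&=\frac12\int_B\mu\,\nm g\cdot\nm\phi\,dm,\\
\langle\K(\kappa)g,\phi\rangle&=\int_Bg\Big(\mu\,\kappa m\cdot\nm\phi+c\,\omega\big(\tfrac N2+\kappa m\cdot m\big)\phi\Big)dm .
\end{align*}

\begin{lem}\label{operators}
The operator $A$ is bounded from $H^1_\mu$ to $V^*$ and satisfies \eqref{coercive} with $\mathcal V=V$, $\mathcal H=L^2_\mu$. Moreover $\K(\kappa)=\K_0+\sum_{i,j}\kappa_{ij}\K_{ij}$, where $\K_0$ and $\K_{ij}$ are fixed bounded operators from $L^2_\mu$ to $V^*$.
\end{lem}

\begin{proof}
Everything is immediate except the bound for the term containing $c$, so assume $c>0$. By \eqref{identity}, $M\nm\cdot(\omega m)=N\nu+c|m|^2$, which is continuous and positive on $\overline B$. Hence, for $\phi\in C_c^\infty(B)$,
\begin{align*}
\int_B\frac{\phi^2}M\,dm&\leq C\int_B\phi^2\,\nm\cdot(\omega m)\,dm=-2C\int_B\omega\phi\,m\cdot\nm\phi\,dm\\
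&\leq 2C\sqrt b\,\Big(\int_B\frac{\phi^2}M\,dm\Big)^{1/2}\|\nm\phi\|_{L^2_\mu},
\end{align*}
where we used $\omega=\sqrt{\mu/M}$. This is the Hardy inequality $\int_B\phi^2/M\,dm\leq C\|\phi\|_V^2$. The same formula for $\omega$ now gives
\begin{equation}\label{hardy}
\int_B\omega|g\phi|\,dm\leq C\|g\|_{L^2_\mu}\|\phi\|_V ,
\end{equation}
which is the required bound.
\end{proof}

As $C_c^\infty(B)$ is dense in $V$, equation \eqref{fpe} for $g\in\Y^0$ and $v\in\M$ is equivalent to
\begin{equation}\label{abstract}
D_vg+Ag=\K(\nabla v)g .
\end{equation}
Here and below, such an equation means that its pairing with each $\phi\in V$ holds in the sense of distributions in $(t,x)$.

\begin{rmk}\label{trace}
In all three cases $1/\mu$ is integrable, so the Cauchy-Schwarz inequality gives
\begin{equation}\label{W11}
\|\phi\|_{W^{1,1}(B)}\leq C\|\phi\|_{H^1_\mu}.
\end{equation}
Thus functions in $H^1_\mu$ have traces, and those in $V$ have trace zero. Conversely, let $\phi\in H^1_\mu$ have trace zero, and put $\ell(\rho)=\int_0^\rho\mu^{-1}d\rho'$. On almost every ray, near $\p B$, we have $\phi^2\leq C\ell\int_0^\rho|\nm\phi|^2\mu\,d\rho'$. Since $\mu^{-1}d\rho=d\ell$, the cutoff $\chi_\delta=\min\{1,(\ell/\delta-1)_+\}$ satisfies
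\[
\int_B\phi^2|\nm\chi_\delta|^2\mu\,dm\leq\frac C{\delta^2}\int_{\ell<2\delta}\frac{\phi^2}\mu\,dm\leq C\int_{\ell<2\delta}|\nm\phi|^2\mu\,dm\longrightarrow0
\]
as $\delta\to0$. So the compactly supported functions $\chi_\delta\phi$ converge to $\phi$ in $H^1_\mu$, and $\phi\in V$.
\end{rmk}

\section{The Fokker-Planck equation}

In this section the velocity is given, and $R$ and $T\leq T_0$ are arbitrary.

\begin{prop}\label{fp}
For each $u\in\M$ there is a unique $g=g[u]\in\Y^s$ with
\[
D_ug+Ag=\K(\nabla u)g,\qquad g(0)=f_0\nu^{-1},\qquad g-q\in V\ \text{a.e.}
\]
For $u,u_1,u_2\in\M$,
\begin{equation}\label{fpbounds}
\|g[u]\|_{\Y^s}\leq C_R,\qquad \|g[u_1]-g[u_2]\|_{\Y^0}\leq C_R\|u_1-u_2\|_{\U^0}.
\end{equation}
\end{prop}

Both estimates will come from one linear lemma, for which we need a standard property of flows. By interpolation, $u\in\M$ belongs to $C_tH^\sigma_x$ for $N/2+1<\sigma<s$, so $u$ and $\nabla u$ are bounded and continuous. The flow, defined by $\p_tX=u(t,X)$ and $X(0,y)=y$, is therefore $C^1$ in $(t,y)$, and each $X(t)$ is a volume preserving diffeomorphism of $\R^N$.

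\begin{lem}\label{flow}
For $r\in\{0,s\}$, the operators $S(t)\zeta=\zeta\circ X(t)^{-1}$ and their inverses are bounded on $H^r_xE$ by $e^{CRT}$ and are strongly continuous in $t$.
\end{lem}

\begin{proof}
By \eqref{parseval} and dominated convergence, we may take $E=\R$. For $r=0$ the operators are isometries, and strong continuity is clear on the dense set $C_c(\R^N)$. For $r=s$ we claim that
\begin{equation}\label{transport}
|S(t)S(t')^{-1}\zeta|_s\leq e^{CR|t-t'|}|\zeta|_s .
\end{equation}
By density, assume $\zeta\in C_c^\infty$. The function $z(t)=S(t)S(t')^{-1}\zeta$ solves $D_uz=0$ with $z(t')=\zeta$. If $u$ is smooth in $x$, then $\nabla\cdot u=0$ and \eqref{commutator} give $\big|\frac d{dt}|z|_s^2\big|\leq C|u|_s|z|_s^2$, and \eqref{transport} follows. For general $u$, mollify in $x$. The flows converge uniformly, hence so do the functions $z$, and \eqref{transport} passes to the limit. Taking $t'=0$ or $t=0$ gives the two bounds.

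For $\zeta\in H^s_x$, the path $S(t)\zeta$ is continuous in $L^2_x$ and bounded in $H^s_x$, hence weakly continuous in $H^s_x$. Its norm is continuous by \eqref{transport}, so it is strongly continuous. For the inverses, use $S(t)^{-1}-S(t')^{-1}=S(t)^{-1}\big(S(t')-S(t)\big)S(t')^{-1}$.
\end{proof}

\begin{lem}\label{linear}
Let $u\in\M$, $r\in\{0,s\}$, $w_0\in H^r_xL^2_\mu$ and $F\in L^2_tH^r_xV^*$. The problem
\begin{equation}\label{wproblem}
D_uw+Aw=\K(\nabla u)w+F,\qquad w(0)=w_0
\end{equation}
has a unique solution in $C_tH^r_xL^2_\mu\cap L^2_tH^r_xV$, and
\[
\|w\|_{\Y^r}\leq C_R\big(|w_0|_{r,L^2_\mu}+\|F\|_{L^2_tH^r_xV^*}\big).
\]
\end{lem}

\begin{proof}
Let a tilde denote composition with $X(t)$, and let $\kappa=\nabla u$. The map $(t,y)\mapsto(t,X(t,y))$ preserves measure and the class of $C^1_c$ test functions, and it turns $D_u$ into $\p_t$. Since $A$, $\K_0$ and $\K_{ij}$ act only in $m$, problem \eqref{wproblem} is equivalent to
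\begin{equation}\label{lagrange}
\p_t\tilde w+A\tilde w=\K(\tilde\kappa)\tilde w+\tilde F,\qquad\tilde w(0)=w_0 .
\end{equation}
By Lemma \ref{flow}, composition preserves all the spaces in the statement and changes norms by at most a factor $C_R$. So it suffices to treat \eqref{lagrange}.

Take $\mathcal V=H^r_xV$ and $\mathcal H=H^r_xL^2_\mu$. Then $\mathcal V^*=H^r_xV^*$, with the pairing $\sum_{|\alpha|\leq r}\int\langle\p^\alpha F,\p^\alpha z\rangle\,dx$. The operator $A$ commutes with $\p^\alpha$, so by Lemma \ref{operators} it satisfies the hypotheses of Lions' theorem on this triple. By Lemma \ref{operators}, \eqref{product} and Lemma \ref{flow},
\[
\|\K(\tilde\kappa(t))z\|_{\mathcal V^*}\leq\beta(t)\|z\|_{\mathcal H},\qquad\beta=C(1+|\tilde\kappa|_s),\qquad\|\beta\|_{L^2_t}\leq C_R .
\]
Divide $[0,T]$ into at most $1+4C_0^2\|\beta\|_{L^2_t}^2$ intervals $I$ on which $C_0\|\beta\|_{L^2(I)}\leq\frac12$. On such an interval, fix the initial value and send $z$ to the solution $\bar z$ of $\bar z'+A\bar z=\K(\tilde\kappa)z+\tilde F$. By \eqref{lions}, this map is a contraction of $C(I;\mathcal H)\cap L^2(I;\mathcal V)$ with ratio $\frac12$. Its unique fixed point obeys \eqref{lions} with $2C_0$ and $\tilde F$ in place of $C_0$ and $F$. Solving on the intervals in succession proves the lemma.
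\end{proof}

\begin{proof}[Proof of Proposition \ref{fp}]
The problem for $g$ is \eqref{wproblem} for $w=g-q$, with
\[
w_0=f_0\nu^{-1}-q(0),\qquad F=-\p_tq-u\cdot\nabla q-Aq+\K(\nabla u)q .
\]
Lemma \ref{operators} and \eqref{product} give
\[
|F|_{s,V^*}\leq C|\p_tq|_{s,L^2_\mu}+C(1+|u|_{s+1})|q|_{s+1,H^1_\mu},
\]
so $\|F\|_{L^2_tH^s_xV^*}\leq C_R$. Lemma \ref{linear} with $r=s$ yields existence, uniqueness and the first estimate in \eqref{fpbounds}.

Next let $g_i=g[u_i]$. The difference $g_1-g_2$ takes values in $V$ and solves \eqref{wproblem} with $u=u_1$, $w_0=0$ and
\[
F=-(u_1-u_2)\cdot\nabla g_2+\big(\K(\nabla u_1)-\K(\nabla u_2)\big)g_2 .
\]
By Lemma \ref{operators} and the second inequality in \eqref{product}, $|F|_{0,V^*}\leq C|u_1-u_2|_1|g_2|_{s,L^2_\mu}$. Lemma \ref{linear} with $r=0$ yields the second estimate.
\end{proof}

\section{The coupled system}

In terms of $g$, the stress \eqref{tau} is $\tau(g)=b\int_Bm\otimes m\,g\,\nu\rho^{-1}dm$. It is controlled by the following lemma.

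\begin{lem}\label{stress}
For every $\ep>0$ there is $C_\ep$ such that all $g\in H^1_\mu$ satisfy
\[
\int_B|g|\,\frac\nu\rho\,dm\leq\ep\|g\|_{H^1_\mu}+C_\ep\|g\|_{L^2_\mu}.
\]
\end{lem}

\begin{proof}
The trace theorem on $B(0,a)$ and \eqref{W11} give $\int_{|m|=a}|g|\,dS\leq C\|g\|_{H^1_\mu}$. By scaling, $C$ is uniform for $b/2\leq a^2\leq b$. So for $\delta\leq b/2$,
\[
\int_{\rho<\delta}|g|\,\frac\nu\rho\,dm\leq C\|g\|_{H^1_\mu}\int_0^\delta\frac\nu\rho\,d\rho .
\]
The function $\nu/\rho$ is $\rho^{b/2-1}$, $\ln(e/\rho)$ or $1$, hence integrable, and the right side is at most $\ep\|g\|_{H^1_\mu}$ for small $\delta$. On $\{\rho\geq\delta\}$ all weights are bounded above and below, and the Cauchy-Schwarz inequality gives the other term.
\end{proof}

In particular $\tau$ is a bounded linear map on $H^1_\mu$, so it commutes with $\p_x^\alpha$. Applying the lemma to each $\p_x^\alpha g$ and integrating in $(t,x)$, we get
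\begin{equation}\label{small}
\|\tau(g)\|_{L^2_tH^r_x}\leq C\eta(T)\|g\|_{\Y^r},\qquad
\eta(T):=\sqrt T+\inf_{\ep>0}\big(\ep+C_\ep\sqrt T\big).
\end{equation}
Note that $\eta(T)\to0$ as $T\to0$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\PP$ be the Leray projection. For $r\in\{0,s\}$ and $G\in L^2_tH^r_x$, apply Lions' theorem with $\mathcal V=H^{r+1}_x$, $\mathcal H=H^r_x$ and the operator $-\Delta$. It shows that $\p_tv-\Delta v=\PP\nabla\cdot G$ has a unique solution in $\U^r$ for each $v(0)\in H^r_x$, and that
\begin{equation}\label{heat}
\|v\|_{\U^r}\leq C_1\big(|v(0)|_r+\|G\|_{L^2_tH^r_x}\big),
\end{equation}
with $C_1$ depending only on $N,s,T_0$. If $v(0)$ is divergence free, then $v=\PP v$ by uniqueness.

For $u\in\M$, let $\Phi(u)\in\U^s$ be the solution with
\[
v(0)=v_0,\qquad G=\tau(g[u])-u\otimes u .
\]
Eliminating the pressure from \eqref{nse} and using Proposition \ref{fp}, we see that a pair $(v,g)\in\U^s\times\Y^s$ with $v\in\M$ gives a solution $(v,\nu g)$ of \eqref{fene}--\eqref{data} if and only if $g=g[v]$ and $v=\Phi(v)$.

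By \eqref{product}, for $u,u_1,u_2\in\M$,
\[
|u\otimes u|_s\leq CR^2,\qquad|u_1\otimes u_1-u_2\otimes u_2|_0\leq CR|u_1-u_2|_0 .
\]
Combining these with \eqref{heat}, \eqref{small} and \eqref{fpbounds}, we obtain
\begin{align}
\|\Phi(u)\|_{\U^s}&\leq C_1|v_0|_s+C_R\,\eta(T),\label{selfmap}\\
\|\Phi(u_1)-\Phi(u_2)\|_{\U^0}&\leq C_R\,\eta(T)\,\|u_1-u_2\|_{\U^0}.\label{contraction}
\end{align}
Choose $R=C_1|v_0|_s+1$, and then $T$ with $C_R\,\eta(T)\leq\frac12$. Then $\Phi$ is a contraction of the complete space $\M$ into itself. Its fixed point $v$ lies in $\U^s$, being in the range of $\Phi$. So $(v,\nu g[v])$ is a solution in the required class.

For uniqueness, consider two solutions in this class on $[0,T]$, and take $R$ so large that both velocities belong to $\M$. Both are fixed points of $\Phi$, and \eqref{contraction} holds for every $R$. Hence the velocities agree on a short initial interval, and so do the distributions, by Proposition \ref{fp}. By continuity there is a largest $t_0\leq T$ such that the solutions agree on $[0,t_0]$. If $t_0<T$, the same argument started at $t_0$ gives a contradiction.
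\end{proof}

\section{The second family of weights}

\begin{proof}[Proof of Theorem \ref{second}]
Now $\nu=\rho$ and $\mu=\rho^\theta$, and constants may depend on $\theta$. Remark \ref{trace} and Lemma \ref{stress} still hold, because $1/\mu$ and $\nu/\rho$ are integrable. The only other property of the weights used in Sections 4 and 5 is that \eqref{fpe} takes the form \eqref{abstract} with operators as in Lemma \ref{operators}. We check this.

Put $\omega=\mu/\nu=\rho^{\theta-1}$ and $\gamma=b/2-2+\theta>0$. Multiplying \eqref{fpe} by $\omega$ gives
\begin{multline}\label{transformed0}
\mu D_vg-\tfrac12\nm\cdot(\mu\nm g)-\gamma\,\omega\,m\cdot\nm g\\
=-\nm\cdot(\mu g\,\kappa m)+\omega\Big(\tfrac N2(b-2)+2(1-\theta)\,\kappa m\cdot m\Big)g .
\end{multline}
Let the last two terms on the left define $A$, and let the right side define $\K(\kappa)$. We have
\[
\mu=\rho^{2-\theta}\omega^2,\qquad\rho^{2-\theta}\,\nm\cdot(\omega m)=N\rho+2(1-\theta)|m|^2,
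\]
and the last function is positive on $\overline B$. So the proof of \eqref{hardy} applies with $\rho^{2-\theta}$ in place of $M$. This bounds $\K_0$ and $\K_{ij}$. Applied to $m\cdot\nm g$, it also bounds the new term of $A$. Finally \eqref{coercive} is preserved, since for $\phi\in C_c^\infty(B)$,
\[
-\gamma\int_B\omega\phi\,m\cdot\nm\phi\,dm=\frac\gamma2\int_B\phi^2\,\nm\cdot(\omega m)\,dm\geq0 .\qedhere
\]
\end{proof}

\section{Conclusion}

Both well-posedness theorems of Liu and Shin follow from two properties of the model in the variable $m$. The Fokker-Planck operator is a fixed coercive operator plus a lower order term that is affine in $\nabla v$ (Lemma \ref{operators}). The stress is a linear functional that needs only an arbitrarily small part of the dissipation (Lemma \ref{stress}). The rest of the argument does not see the potential or the value of $b$. The further results of \cite{LS}, on non-uniqueness under weaker boundary conditions and on positivity and conservation of mass, concern the solutions constructed here and have not been revisited.

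\begin{thebibliography}{99}

\bibitem{BCAH} R.~B. Bird, C.~F. Curtiss, R.~C. Armstrong and O.~Hassager, \emph{Dynamics of Polymeric Liquids, Vol.~2: Kinetic Theory}, Wiley, New York, 1987.

\bibitem{BM} D.~Breit and P.~R. Mensah, Local well-posedness of the compressible FENE dumbbell model of Warner type, arXiv:1911.02465.

\bibitem{BCIP} A.~V. Busuioc, I.~S. Ciuperca, D.~Iftimie and L.~I. Palade, The FENE dumbbell polymer model: existence and uniqueness of solutions for the momentum balance equation, arXiv:1104.1193.

\bibitem{JLL} B.~Jourdain, T.~Leli\`evre and C.~Le Bris, Existence of solution for a micro-macro model of polymeric fluid: the FENE model, \emph{J. Funct. Anal.} 209 (2004), 162--193.

\bibitem{KP} O.~Kreml and M.~Pokorn\'y, On the local strong solutions for the FENE dumbbell model, \emph{Discrete Contin. Dyn. Syst. Ser. S} 3 (2010), 311--324.

\bibitem{LM} J.-L. Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.~I}, Springer, 1972.

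\bibitem{LL} C.~Liu and H.~Liu, Boundary conditions for the microscopic FENE models, \emph{SIAM J. Appl. Math.} 68 (2008), 1304--1315.

\bibitem{LS} H.~Liu and J.~Shin, The Cauchy-Dirichlet problem for the FENE dumbbell model of polymeric fluids, arXiv:1010.5807. Theorem numbers and comparisons refer to the version of October 2010.

\bibitem{LY} W.~Luo and Z.~Yin, Well-posedness for the FENE dumbbell model of polymetric flows in Besov spaces, arXiv:1406.3691.

\bibitem{MB} A.~J. Majda and A.~L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Ma} N.~Masmoudi, Well-posedness for the FENE dumbbell model of polymeric flows, \emph{Comm. Pure Appl. Math.} 61 (2008), 1685--1714.

\bibitem{Re} M.~Renardy, An existence theorem for model equations resulting from kinetic theories of polymer solutions, \emph{SIAM J. Math. Anal.} 22 (1991), 313--327.

\bibitem{ZZ} H.~Zhang and P.~Zhang, Local existence for the FENE-dumbbell model of polymeric fluids, \emph{Arch. Ration. Mech. Anal.} 181 (2006), 373--400.

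\end{thebibliography}

\end{document}
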